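\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\NN{{\mathbb N}}
\newcommand\FF{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\II{{\mathbb I}}
\newcommand\BB{{\mathcal B}}
\newcommand\UU{{\mathcal U}}
\newcommand\WW{{\mathcal W}}
\newcommand\eps{\varepsilon}
\newcommand\lm{{\vdash}}
\newcommand\rmk[1]{{\dashv_{#1}}}
\newcommand\bin[1]{\langle #1\rangle}
\newcommand\eb{{\bar e}}
\DeclareMathOperator{\HDE}{HDE}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\TC}{TC}

\begin{document}
\title{Transcendental domination exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We investigate which numbers occur as the best exponent in an inequality between the homomorphism counts, or the homomorphism densities, of two graphs. The exponents determined so far are rational, and a conjecture of Blekherman and Raymond implies that the exponent for counts always is. We show that every positive real that can be approximated within $2^{-n}$ in time $2^{o(n)}$ is the best exponent for some pair of graphs, in each of the two settings. This includes all positive algebraic numbers, $e$ and $\pi$.
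\end{abstract}

\section{Introduction}
\label{sec-intro}

Some of the most useful inequalities in extremal graph theory compare the density of one graph with a power of the density of another. For example, the density of $4$-cycles in a graph is at least the fourth power of its edge density, and the edge density is at least the triangle density raised to the power $2/3$. Neither exponent can be improved. Both are rational, as one would expect from inequalities proved by a few applications of H\"older's inequality. We show that this expectation fails in general. For instance, there are two graphs for which the best exponent is exactly $\pi$.

Let $\hom(G,T)$ be the number of homomorphisms from a graph $G$ to a graph $T$, and let $t(G,T)=\hom(G,T)/|T|^{|G|}$, where $|G|$ is the number of vertices of $G$. Suppose that $G$ has a homomorphism to $H$. The \emph{homomorphism domination exponent} $\HDE(G,H)$, introduced by Kopparty and Rossman~\cite{KR}, is the largest $c$ such that
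\[\hom(G,T)\ge\hom(H,T)^c\qquad\mbox{for every graph $T$.}\]
The \emph{density domination exponent} $C(G,H)$, introduced by Stoner~\cite{Stoner}, is the smallest $c$ such that
\[t(G,T)\ge t(H,T)^c\qquad\mbox{for every graph $T$.}\]

Kopparty and Rossman expressed $\HDE(G,H)$ by a rational linear program when $G$ is chordal and $H$ is series-parallel. Stoner~\cite{Stoner} and Blekherman, Raymond, Razborov and Wei~\cite{BRRW} determined $C(G,H)$ for all pairs of paths, all pairs of even cycles and many other pairs, again obtaining rational values. More generally, all inequalities between products of powers of $\hom(F_1,T),\ldots,\hom(F_k,T)$ are described by a closed convex cone, the tropicalization of the profile of $F_1,\ldots,F_k$. Blekherman and Raymond~\cite{BR} conjectured that this cone is rational polyhedral for all connected graphs $F_1,\ldots,F_k$; the corresponding cone for densities was studied in~\cite{BRST}. For two graphs, not necessarily connected, the cones are planar and hence polyhedral, and what remains is the following question.

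\begin{problem}
\label{prob}
Are the exponents $\HDE(G,H)$ and $C(G,H)$ always rational?
\end{problem}

To our knowledge, the literature contains no irrational value of either exponent. Our main result (Theorem~\ref{thm-main}) says that \emph{every} positive real computable in subexponential time is a value of both. So the answer to Problem~\ref{prob} is negative, and it stays negative with ``algebraic'' in place of ``rational''. Taking $F_1,\ldots,F_k$ to be the components of $G$ and $H$ shows that neither kind of tropicalization has to be a rational polyhedral cone.

Irrational and transcendental numbers are known to occur as Tur\'an densities of finite families of hypergraphs, see~\cite{BT,Pikhurko}, and~\cite{LL} with the references there. It is also known that linear inequalities between homomorphism densities are undecidable~\cite{HN}. These results concern constant factors in subgraph counts. Domination exponents do not see such factors, because $T$ can be replaced with its tensor powers.

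Our approach shares an idea with that used by Grzesik, Kr\'al' and Lov\'asz~\cite{GKL} to construct extremal problems with no finitely forcible optimum. They store a sequence of free parameters in parts of a graphon with geometrically decreasing sizes. Finitely many density constraints then impose \emph{countably many} inequalities on the parameters, and the late inequalities have a controlled, small effect on each density. We similarly store two sequences $u(n)$ and $y(n)$ in geometrically decreasing parts of a structure, and we use finitely many constraints to impose the inequalities
\begin{equation}
2u(n+1)\ge u(n)\qquad\mbox{and}\qquad 2y(n)\ge y(n+1)+d_nu(n)
\label{eq-idea}
\end{equation}
for all $n$. Here $d_0,d_1,\ldots$ are digits of the number that we wish to obtain. The least possible value of $y(0)/u(0)$ is then $\frac12\sum_n d_n4^{-n}$.

The forcing technique of~\cite{GKL} is not available to us. A comparison of two graphs cannot make a constraint hold exactly; it can only charge a penalty that is linear in the violation, measured on a logarithmic scale. We therefore express the constraints in terms of entropy, and we prove that a violation of size $\eps$ spoils the $n$-th pair of inequalities in~\eqref{eq-idea} by at most $2^{o(n)}\eps$. The $n$-th pair enters the bound on $y(0)$ with weight about $2^{-n}$, so the total loss is $O(\eps)$ and a linear penalty suffices.

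Several tools come from information theory. Representing a linear map $\sigma$ by a random variable $X+\sigma X'$ goes back to Dowling geometries, and it underlies the undecidability results of K\"uhne and Yashfe~\cite{KY} and Yashfe~\cite{Yashfe} on exact entropy constraints; see also Li~\cite{Li}. Conditionally independent copies were used by Zhang and Yeung~\cite{ZY} and iterated by Mat\'u\v s~\cite{Matus}. The passage from entropy to homomorphism counts follows the ideas of~\cite{KR} and of Abo Khamis, Kolaitis, Ngo and Suciu~\cite{AKNS}.

After fixing notation in Section~\ref{sec-prelim}, we introduce word systems in Section~\ref{sec-setup} and state two auxiliary theorems there. In Section~\ref{sec-sum}, we build a word system that expresses~\eqref{eq-idea}, and in Section~\ref{sec-main} we deduce Theorem~\ref{thm-main}. The auxiliary theorems are proved in Sections~\ref{sec-force} and~\ref{sec-graphs}.

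\section{Preliminaries}
\label{sec-prelim}

We write $\NN_0$ for the set of non-negative integers. Graphs are finite and simple, random variables take finitely many values, and logarithms are to the base two.

A real $\alpha$ is \emph{computable in subexponential time} if some Turing machine, given $n$, finds in time $2^{o(n)}$ an integer that differs from $2^n\alpha$ by at most one. Polynomial time is enough for real algebraic numbers (by bisection) and for $e$, $\pi$ and $\ln 2$ (by geometrically convergent series).

\subsection{Domination exponents}

If $G$ has a homomorphism to $H$ and $H$ has an edge, then
\[\HDE(G,H)=\inf_{\hom(H,T)>1}\frac{\log\hom(G,T)}{\log\hom(H,T)},\qquad
C(G,H)=\sup_{0<t(H,T)<1}\frac{\log t(G,T)}{\log t(H,T)}.\]
Let $G'$ be the disjoint union of $a\ge1$ copies of $G$ and $b\ge0$ copies of $H$, and let $H'$ be the disjoint union of $k\ge1$ copies of $H$. Passing from $(G,H)$ to $(G',H')$ changes either exponent from $x$ to $(ax+b)/k$. This proves the next lemma.

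\begin{lemma}
\label{lm-affine}
The set of values of $\HDE$ and the set of values of $C$ are closed under the maps $x\mapsto (x+s)/\lambda$, where $s\ge0$ and $\lambda>0$ are rational.
\end{lemma}

The following standard family will be used to mark vertices.

\begin{lemma}
\label{lm-incomparable}
For every $k\ge2$, there are $k$ connected triangle-free graphs, each with chromatic number larger than $k$, such that none of them has a homomorphism to another.
\end{lemma}

\begin{proof}
Erd\H os~\cite{Erdos} proved that there are graphs with arbitrarily large girth and chromatic number. Choose connected triangle-free graphs with chromatic number larger than $k$ one at a time. Let each have chromatic number larger than those of the earlier graphs and girth larger than their orders. A later graph cannot map to an earlier one because of the chromatic number. An earlier graph cannot map to a later one, since its image would be a forest.
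\end{proof}

\subsection{Entropy}

Entropy and mutual information are denoted by $\HH$ and $\II$. The \emph{entropy function} of a family $(\xi_a)_{a\in V}$ of random variables, with $V$ finite, is $h(A)=\HH(\xi_A)$, where $\xi_A=(\xi_a)_{a\in A}$. Juxtaposition of sets stands for their union, and
\[h(P\mid Q)=h(PQ)-h(Q),\qquad h(P;Q\mid R)=h(P\mid R)-h(P\mid QR).\]
These quantities are non-negative, and $h(P\mid R)=h(P;P\mid R)$.

A \emph{form} on $V$ is an expression $\Phi(h)=\sum_{\emptyset\ne A\subseteq V}c_Ah(A)$ with integer coefficients, and its \emph{norm} is $\|\Phi\|=\sum_A|c_A|$. A family is \emph{linear} if its members are linear functions of one uniformly distributed vector from a finite vector space over $\FF_2$. In a linear family, $\xi_A$ is uniformly distributed on a set of $2^{h(A)}$ values.

We need one non-elementary fact, due to Chan~\cite{Chan}; see also Mat\'u\v s and Csirmaz~\cite{MC}. For an entropy function $h$ on $V$, let
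\[h^\flat(A)=h(A)-\sum_{a\in A}h(a\mid V\setminus\{a\}).\]

\begin{theorem}[Chan~\cite{Chan}]
\label{thm-chan}
If a homogeneous linear inequality with real coefficients holds for all entropy functions on $V$, then it holds for $h^\flat$ for every entropy function $h$ on $V$.
\end{theorem}

\section{General setup}
\label{sec-setup}

Our parameters will be multiplicities of words in finite multisets, and each of finitely many rules will stand for countably many inequalities between them.

Fix a finite alphabet $\Sigma$ and four further letters $\lm,\rmk1,\rmk2,\rmk3$. For $v\in\Sigma^*$, let
\[\bar v=\lm\,v\,\rmk1\qquad\mbox{and}\qquad \hat v=\lm\,v\,\rmk1\,\rmk2\,\rmk3.\]
The positions of $\hat v$ are numbered $0,\ldots,|v|+3$. The \emph{window} of $v$ at position $p$ is the subword of $\hat v$ formed by the positions $\max\{0,p-3\},\ldots,p$.

A partial map $f$ from $\Sigma^*$ to $\Sigma^*$ is \emph{local} if it changes lengths by at most one and there is a function $\omega$ on windows with the following property. If $v$ is in the domain of $f$ and $u$ is the window of $v$ at $p$, then
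\[\omega(u)=\begin{cases}
\mbox{the letter at position $p-1$ of $\widehat{f(v)}$} & \mbox{if $1\le p\le|f(v)|+2$,}\\
\bot & \mbox{otherwise,}
\end{cases}\]
where $\bot$ is a new symbol. Every letter-by-letter substitution is local, and in particular so is the identity map $\mathrm{id}$.

A \emph{word system} consists of
\begin{itemize}
\item a finite set $I$ of \emph{stores}, with a set $\WW_i\subseteq\Sigma^*$ of \emph{admissible} words for each $i\in I$, and
\item a finite set of \emph{rules} $(A,B,f)$, where $A$ and $B$ are disjoint subsets of $I$ and $f$ is a local map whose domain contains $\WW_i$ for all $i\in A$.
\end{itemize}
A \emph{solution} is a family of finitely supported functions $m_i:\Sigma^*\to\NN_0$, $i\in I$, such that $m_i$ vanishes outside $\WW_i$ and
\[\sum_{i\in A}\;\sum_{v\in f^{-1}(v')}m_i(v)\le\sum_{i\in B}m_i(v')\]
for every rule $(A,B,f)$ and every word $v'$. The \emph{volume} of the store $i$ is $\vol_i(m)=\sum_v(|v|+4)m_i(v)$, and $\vol(m)=\sum_i\vol_i(m)$.

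An \emph{$\eps$-solution} is a family of functions $x_i:\Sigma^*\to[0,\infty)$, $i\in I$, with the following two properties.
\begin{itemize}
\item[(A1)] For every rule $(A,B,f)$ and every $v$ in the domain of $f$,
\[\sum_{i\in A}x_i(v)\le\sum_{i\in B}x_i(f(v))+(|v|+1)\eps.\]
\item[(A2)] If some letter of $v$ occurs in no word of $\WW_i$, then $x_i(v)\le(|v|+1)\eps$.
\end{itemize}

The first auxiliary theorem says that a single form controls all these inequalities at once. It also lets us read off the multiplicities of one chosen word.

\begin{theorem}
\label{thm-force}
For every word system there is a constant $K$ such that the following holds. For every $v_0\in\Sigma^*$, there are a finite set $V$, subsets $P_i,Q_i\subseteq V$ for $i\in I$, and a form $\Delta$ on $V$, with $|V|+\|\Delta\|\le K^{|v_0|+1}$, that have the following properties.
\begin{itemize}
\item[(a)] For every entropy function $h$ on $V$, we have $\Delta(h)\ge0$, and there is a $\Delta(h)$-solution $x$ such that, for all $i\in I$ and $v\in\Sigma^*$,
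\[|x_i(v_0)-h(P_i\mid Q_i)|\le\Delta(h)\qquad\mbox{and}\qquad x_i(v)\le h(P_i)+\Delta(h).\]
\item[(b)] For every solution $m$, there is a linear family whose entropy function satisfies $\Delta(h)=0$, $h(V)=2\vol(m)$ and, for all $i\in I$,
\[h(P_i\mid Q_i)=2m_i(v_0)\qquad\mbox{and}\qquad h(P_i)=2\vol_i(m).\]
\end{itemize}
\end{theorem}

The second auxiliary theorem turns a sharp entropy inequality into a pair of graphs. It requires that the nearly extremal families do not have too much total entropy, which is why we keep track of volumes.

\begin{theorem}
\label{thm-graphs}
Let $\Phi$ be a form on $V$, let $P,Q\subseteq V$, let $\rho\in(0,7]$, and let $c$ be a positive integer. Suppose that
\begin{itemize}
\item $\Phi(h)\ge-\rho\,h(P\mid Q)$ for every entropy function $h$ on $V$, and
\item there is a sequence of linear families with $0<h(V)\le c\,h(P\mid Q)$ along which $\Phi(h)/h(P\mid Q)$ tends to $-\rho$.
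\end{itemize}
Then there are graphs $G$ and $H$ and positive integers $N$ and $\kappa$ such that
\[\HDE(G,H)=N-\frac{\rho}{c}\qquad\mbox{and}\qquad C(G,H)=N+\frac{\rho}{c\kappa}.\]
Moreover, $N$ and $\kappa$ are at most an absolute constant times $(|V|+\|\Phi\|+c)^2$.
\end{theorem}

\section{Summation}
\label{sec-sum}

We now construct a word system that sums a prescribed series. For $n\in\NN_0$, let $\bin n$ be the binary expansion of $n$ enclosed between the letters $\mathtt{[}$ and $\mathtt{]}$. A store is \emph{numeric} if its admissible words are exactly the words $\bin n$. For a numeric store $i$, we abbreviate $x_i(\bin n)$ and $m_i(\bin n)$ to $x_i(n)$ and $m_i(n)$.

\begin{lemma}
\label{lm-subroutine}
Let $g$ be an injective partial function from $\NN_0$ to $\NN_0$ such that, given $n$, one can decide whether $g(n)$ is defined and compute it in time $2^{o(n)}$. There is a word system with numeric stores $\mathsf{In}$ and $\mathsf{Out}$, and a function $\gamma(n)=2^{o(n)}$, such that
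\begin{itemize}
\item[(a)] every $\eps$-solution satisfies $x_{\mathsf{Out}}(g(n))\ge x_{\mathsf{In}}(n)-\gamma(n)\eps$ whenever $g(n)$ is defined, and
\item[(b)] every finitely supported $m_{\mathsf{In}}:\NN_0\to\NN_0$ extends to a solution of volume at most $\sum_n\gamma(n)m_{\mathsf{In}}(n)$, in which $m_{\mathsf{Out}}(g(n))=m_{\mathsf{In}}(n)$ and $m_{\mathsf{Out}}$ vanishes outside the image of $g$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a deterministic Turing machine whose only tape is a finite word. A configuration is this word with the state attached to the scanned letter, and this compound letter determines the next instruction. Besides the usual instructions, there is one that appends a blank cell, and one that deletes the scanned cell and moves the head to the left. These two are executed only in the last cell. The machine keeps the ends of its tape marked.

The standard one-tape simulation has polynomial overhead, so there is such a machine with the following behavior. Started in a non-halting state on the first letter of $\bin n$, it halts after $2^{o(n)}$ steps. It rejects if $g(n)$ is undefined, and otherwise it accepts with $\bin{g(n)}$ on the tape. From now on, we consider only configurations that occur in these computations.

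Let $\mathrm{step}$ send each non-halting configuration $v$ to the next one. This map is local. Indeed, for $2\le p\le|v|+1$, the new letter at position $p-1$ is determined by the old letters at positions $p-2$, $p-1$ and $p$. The windows at positions $0$, $1$, $|v|+2$ and $|v|+3$ can be recognized by their end markers. The latter two contain the last letter of $v$, which shows whether a cell is appended or deleted.

Let $\mathrm{start}$ attach the initial state to the letter $\mathtt{[}$, and let $\mathrm{erase}$ remove the state from a configuration. Both are substitutions. Add five stores. The admissible words are all configurations for $\mathsf{Init}$ and $\mathsf{Next}$, the non-halting ones for $\mathsf{Run}$, the accepting ones for $\mathsf{Acc}$, and the rejecting ones for $\mathsf{Rej}$. The rules are
\begin{gather*}
(\{\mathsf{In}\},\{\mathsf{Init}\},\mathrm{start}),\qquad
(\{\mathsf{Init},\mathsf{Next}\},\{\mathsf{Run},\mathsf{Acc},\mathsf{Rej}\},\mathrm{id}),\\
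(\{\mathsf{Run}\},\{\mathsf{Next}\},\mathrm{step}),\qquad
(\{\mathsf{Acc}\},\{\mathsf{Out}\},\mathrm{erase}).
\end{gather*}

For (a), let $w_0,\ldots,w_k$ be the accepting computation on $\bin n$. By (A2), applied to the letter carrying the state, $x_{\mathsf{Acc}}(w_j)$ and $x_{\mathsf{Rej}}(w_j)$ are at most $(|w_j|+1)\eps$ for $j<k$. Likewise, $x_{\mathsf{Run}}(w_k)$ and $x_{\mathsf{Rej}}(w_k)$ are at most $(|w_k|+1)\eps$. Hence (A1) shows that each term of the sequence
\[x_{\mathsf{In}}(n),\ x_{\mathsf{Init}}(w_0),\ x_{\mathsf{Run}}(w_0),\ x_{\mathsf{Next}}(w_1),\ x_{\mathsf{Run}}(w_1),\ \ldots,\ x_{\mathsf{Next}}(w_k),\ x_{\mathsf{Acc}}(w_k),\ x_{\mathsf{Out}}(g(n))\]
is at least the previous term minus $3(\max_j|w_j|+1)\eps$. Both $k$ and $\max_j|w_j|$ are $2^{o(n)}$, and (a) follows.

For (b), follow the computation on each $\bin n$ and put $m_{\mathsf{In}}(n)$ copies of each word in the store indicated by the sequence above. A rejecting computation ends in $\mathsf{Rej}$ instead. All rules then hold with equality, and the computation on $\bin n$ contributes $2^{o(n)}m_{\mathsf{In}}(n)$ to the volume.
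\end{proof}

The next lemma treats all tails of a series at the same time. This uniformity will let us obtain a prescribed number exactly, and not merely up to a rational shift.

\begin{lemma}
\label{lm-series}
Let $d_n\in\{0,\ldots,10\}$ be computable from $n$ in time $2^{o(n)}$, and set
\[\tau_L=\frac12\sum_{n\ge L}d_n4^{L-n}.\]
There are a word system with numeric stores $U$, $Y$ and $Z$, and positive integers $c_L=2^{o(L)}$, such that the following holds for every $L\in\NN_0$.
\begin{itemize}
\item[(a)] Every $\eps$-solution with $x_Z\le\eps$ everywhere satisfies $x_Y(L)\ge\tau_Lx_U(L)-c_L\eps$.
\item[(b)] There is a sequence of solutions with $0<\vol(m)\le c_Lm_U(L)$ along which $m_Y(L)/m_U(L)\to\tau_L$ and $\vol_Z(m)/m_U(L)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with numeric stores $U$, $U'$, $Y$, $Y'$ and $Z$. Attach twelve systems from Lemma~\ref{lm-subroutine}, in which all stores other than $\mathsf{In}$ are new:
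\begin{itemize}
\item one for $n\mapsto n+1$, with $\mathsf{In}=U$ and $\mathsf{Out}=U^+$,
\item one for $n\mapsto n-1$, defined for $n\ge1$, with $\mathsf{In}=Y$ and $\mathsf{Out}=Y^-$, and
\item for $j=1,\ldots,10$, one for the identity on $\{n:d_n\ge j\}$, with $\mathsf{In}=U$ and $\mathsf{Out}=D_j$.
\end{itemize}
Finally, add the rules
\begin{gather*}
(\{U^+\},\{U,U',Z\},\mathrm{id}),\qquad(\{U'\},\{U\},\mathrm{id}),\\
(\{Y^-,D_1,\ldots,D_{10}\},\{Y,Y'\},\mathrm{id}),\qquad(\{Y'\},\{Y\},\mathrm{id}).
\end{gather*}

Consider an $\eps$-solution with $x_Z\le\eps$, and write $u=x_U$ and $y=x_Y$. These four rules and Lemma~\ref{lm-subroutine}(a) give
\[2u(n+1)\ge u(n)-\gamma(n)\eps\qquad\mbox{and}\qquad 2y(n)\ge y(n+1)+d_nu(n)-\gamma(n)\eps,\]
where $\gamma(n)=2^{o(n)}$ is non-decreasing and depends only on the system. By induction, the first inequality gives $u(n)\ge2^{L-n}u(L)-\gamma(n)\eps$ for $n\ge L$. Iterating the second one and using $y\ge0$, we get for every $R\ge L$ that
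\[y(L)\ge\sum_{n=L}^R2^{L-n-1}\bigl(d_nu(n)-\gamma(n)\eps\bigr)
\ge\frac{u(L)}2\sum_{n=L}^Rd_n4^{L-n}-11\eps\sum_{n\ge L}2^{L-n-1}\gamma(n).\]
For every $\eta\in(0,1)$ we have $\gamma(n)=O(2^{\eta n})$, so the last sum is $O(2^{\eta L})$. It is thus $2^{o(L)}$, and (a) follows by letting $R\to\infty$.

For (b), fix $R\ge L$ and let $z=4^{R+1}$. Set $u(n)=2^{L-n}z$ for $L\le n\le R$ and $u(n)=0$ otherwise. Set $y(n)=0$ for $n>R$ and $y(n)=(y(n+1)+d_nu(n))/2$ for $n\le R$. These numbers are integers, since each $u(n)$ is divisible by $2^{R+2}$. Let $m_U=m_{U'}=u$ and $m_Y=m_{Y'}=y$, let $Z$ contain just $u(R)$ copies of $\bin{R+1}$, and fill the other stores using Lemma~\ref{lm-subroutine}(b). All rules are satisfied.

Both $u(n)$ and $y(n)$ are at most $7\cdot2^{-|n-L|}z$. The volume is therefore at most $z\sum_n2^{-|n-L|}2^{o(n)}=2^{o(L)}z$, uniformly in $R$. As $R\to\infty$, we have $y(L)/z\to\tau_L$ and $\vol_Z(m)/z=O(2^{L-R}\log R)\to0$.
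\end{proof}

\section{Main result}
\label{sec-main}

The main theorem follows by combining Lemma~\ref{lm-series} with the two theorems of Section~\ref{sec-setup}.

\begin{theorem}
\label{thm-main}
For every positive real $\alpha$ computable in subexponential time, there are graphs $G_1$, $H_1$, $G_2$ and $H_2$ such that
\[\HDE(G_1,H_1)=C(G_2,H_2)=\alpha.\]
\end{theorem}

\begin{proof}
Let $\beta\in\{\alpha,-\alpha\}$. There are integers $b_n$, computable in time $2^{o(n)}$, with $|4^n\beta-b_n|\le1$. The numbers $d_n=b_{n+1}-4b_n+5$ lie in $\{0,\ldots,10\}$, so Lemma~\ref{lm-series} applies to them. The series telescopes to
\begin{equation}
\tau_L=2\cdot4^L\beta-2b_L+\frac{10}{3}.
\label{eq-tau}
\end{equation}
Also, $0\le\tau_L\le20/3$, so $\rho=7-\tau_L$ lies in $(0,7]$.

Apply Theorem~\ref{thm-force} to the system from Lemma~\ref{lm-series} with $v_0=\bin L$. The system does not depend on $L$ and $|v_0|=O(\log L)$, so $|V|+\|\Delta\|$ is at most polynomial in $L$. Define
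\[\Phi(h)=h(P_Y\mid Q_Y)-7h(P_U\mid Q_U)+(c_L+8)\bigl(\Delta(h)+h(P_Z)\bigr).\]
We check the assumptions of Theorem~\ref{thm-graphs} for $P=P_U$, $Q=Q_U$ and $c=c_L$.

Let $h$ be an entropy function on $V$ and let $\eps=\Delta(h)+h(P_Z)$. The family $x$ from Theorem~\ref{thm-force}(a) is an $\eps$-solution with $x_Z\le\eps$. By Lemma~\ref{lm-series}(a),
\[h(P_Y\mid Q_Y)\ge x_Y(L)-\eps\ge\tau_Lx_U(L)-(c_L+1)\eps\ge\tau_Lh(P_U\mid Q_U)-(c_L+8)\eps.\]
This says that $\Phi(h)\ge-\rho\,h(P_U\mid Q_U)$. Next, apply Theorem~\ref{thm-force}(b) to the solutions from Lemma~\ref{lm-series}(b). The resulting linear families satisfy $0<h(V)\le c_Lh(P_U\mid Q_U)$ and
\[\frac{\Phi(h)}{h(P_U\mid Q_U)}=\frac{m_Y(L)+(c_L+8)\vol_Z(m)}{m_U(L)}-7\longrightarrow-\rho.\]

Theorem~\ref{thm-graphs} now gives graphs $G$ and $H$ and positive integers $N,\kappa=2^{o(L)}$ with
\[\HDE(G,H)=N-\frac{7-\tau_L}{c_L}\qquad\mbox{and}\qquad C(G,H)=N+\frac{7-\tau_L}{c_L\kappa}.\]
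Take $\beta=\alpha$ for the first exponent and $\beta=-\alpha$ for the second. By~\eqref{eq-tau}, the exponent in question equals $\lambda\alpha-s$, where $s$ is rational and $\lambda$ is $2\cdot4^L/c_L$ or $2\cdot4^L/(c_L\kappa)$, respectively. The exponent is at most $N+7=2^{o(L)}$, whereas $\lambda\alpha=4^{L-o(L)}$. Hence $s>0$ when $L$ is large, and Lemma~\ref{lm-affine} shows that $\alpha$ is a value of the same exponent.
\end{proof}

\section{Forcing word systems}
\label{sec-force}

This section contains the proof of Theorem~\ref{thm-force}. We first assign a linear family to each solution, and we let $\Delta$ measure the failure of the identities shared by all these families. We then show how to extract an approximate solution from an arbitrary family.

\subsection{Proof of Theorem~\ref{thm-force} -- model families}
\label{sub-model}

Let $m$ be a solution. For each store $i$ and each word $v$, take $m_i(v)$ directed cycles of length $|v|+4$ whose points are labeled by the letters of $\hat v$ in order. Let $S_i$ be the set of points of these cycles, let $S$ be the disjoint union of the sets $S_i$, and let $\sigma$ be the permutation that sends each point to its successor. For a non-empty word $u$, possibly containing end markers, let $S_i[u]$ be the set of points of $S_i$ at which an occurrence of $u$ ends. For each letter $a$,
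\begin{equation}
S_i[ua]=\sigma(S_i[u])\cap S_i[a].
\label{eq-occ}
\end{equation}
A subscript $A\subseteq I$ will indicate the union of sets, or the tuple of variables, over $i\in A$.

Let $r=(A,B,f)$ be a rule. Since $m$ is a solution, we can assign distinct cycles of $S_B$ to the cycles of $S_A$ so that a cycle for $v$ is assigned a cycle for $f(v)$. Define a partial injection $\varphi_r$ from $S_A$ to $S_B$ by sending position $p$ of a cycle for $v$, where $1\le p\le|f(v)|+2$, to position $p-1$ of the assigned cycle. We view $\sigma$ and $\varphi_r$ as linear maps over $\FF_2$ acting on unit vectors, with $\varphi_r$ equal to zero where it is undefined.

Let $\UU$ consist of all non-empty words of length at most four over $\Sigma\cup\{\lm,\rmk1,\rmk2,\rmk3\}$ and all non-empty prefixes of $\bar v_0$. Let $X^0$ and $X^1$ be independent uniform vectors from $\FF_2^S$. For $e\in\{0,1\}$, write $\eb=1-e$ and define
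\begin{itemize}
\item $X_i^e$ as the restriction of $X^e$ to $S_i$, for $i\in I$,
\item $R_{i,u}^e$ as the restriction of $X^e$ to $S_i\setminus S_i[u]$, for $i\in I$ and $u\in\UU$,
\item $F_r^e=X_B^e+\varphi_rX_A^e$, for each rule $r=(A,B,f)$, and
\item $E_i^e=X_i^e+\sigma X_i^\eb$, for $i\in I$.
\end{itemize}
These variables form the \emph{model family} of $m$. Let $V$ be the set of their names, which does not depend on $m$. Let $V^e\subseteq V$ consist of the names of the first three kinds with superscript $e$.

Every model family has the following properties.
\begin{itemize}
\item[(M1)] Any two of $X_i^e$, $X_i^\eb$ and $E_i^e$ determine the third, and $X_i^e$ determines $R_{i,u}^e$.
\item[(M2)] If $u,ua\in\UU$, then, given $E_i^e$, the variable $R_{i,ua}^e$ and the pair $(R_{i,u}^\eb,R_{i,a}^e)$ determine each other.
\item[(M3)] For $j=1,2$, the variables $R_{i,\rmk{j}}^\eb$ and $E_i^e$ determine $R_{i,\rmk{j+1}}^e$.
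\item[(M4)] If $a\in\Sigma$ occurs in no word of $\WW_i$, then $R_{i,a}^e$ determines $X_i^e$.
\item[(M5)] The tuples $V^0$ and $V^1$ are independent. The variable $X_i^e$ is independent of $(V^\eb,X^e_{I\setminus\{i\}})$. For $r=(A,B,f)$, the variable $F_r^e$ is independent of $(V^\eb,X_A^e)$. The variable $E_i^e$ is independent of $V^0$, and it is also independent of $V^1$.
\item[(M6)] Let $r=(A,B,f)$ be a rule, let $v$ be in the domain of $f$, and let $1\le p\le|f(v)|+2$. Let $u$ be the window of $v$ at $p$, and let $a$ be the letter at position $p-1$ of $\widehat{f(v)}$. Then
\begin{itemize}
\item[(i)] $R_{A,u}^e$ and $F_r^e$ determine $R_{B,a}^e$,
\item[(ii)] $R_{A,u}^e$, $F_r^e$ and $X_B^e$ determine $X_A^e$, and
\item[(iii)] if $p\ge2$, then $R_{A,u}^e$, $F_r^e$, $F_r^\eb$ and $E_A^e$ determine $E_B^e$.
\end{itemize}
\end{itemize}
Properties (M1)--(M5) follow directly from the definitions and~\eqref{eq-occ}.

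To verify (M6), consider a point of $S_A[u]$, say position $q$ of a cycle for a word $w$. The letter $\lm$ can occur in $u$ only as the first letter, and it does occur if $|u|<4$. Hence $u$ is the window of $w$ at $q$. As $w$ is in the domain of $f$, locality shows that the point is in the domain of $\varphi_r$ and that its image is labeled by $\omega(u)=a$. Thus $\varphi_r$ maps $S_A[u]$ injectively into $S_B[a]$, which gives (i) and (ii). If $p\ge2$, then $a\ne\lm$ and so $q\ge2$. Therefore $\varphi_r$ and $\sigma\varphi_r\sigma^{-1}$ agree on $S_A[u]$. The last term of the identity
\[E_B^e=F_r^e+\sigma F_r^\eb+\sigma\varphi_r\sigma^{-1}E_A^e+(\varphi_r+\sigma\varphi_r\sigma^{-1})X_A^e\]
is then a function of $R_{A,u}^e$, which gives (iii).

Let $\delta$ be the sum of all forms $h(P;Q\mid R)$, with $P,Q,R\subseteq V$, that vanish on the model families of all solutions. Each assertion in (M1)--(M6) says that one such form is zero. For an arbitrary family indexed by $V$, the corresponding conditional entropy or mutual information is therefore at most $\delta(h)$. Set
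\[P_i=\{X_i^0,X_i^1\},\qquad Q_i=\{R^0_{i,\bar v_0},R^1_{i,\bar v_0}\},\qquad\Delta=K_0(|v_0|+1)\,\delta,\]
where $K_0$ is a large integer depending only on the word system. Since $|V|=O(|v_0|+1)$ and $\|\delta\|\le4\cdot8^{|V|}$, the bound on $|V|+\|\Delta\|$ holds. The model families establish part (b) of the theorem.

\subsection{Proof of Theorem~\ref{thm-force} -- a Markov chain}
\label{sub-chain}

For part (a), fix an arbitrary family indexed by $V$. We denote its members by their names, its entropy function by $h$, and the number $\delta(h)\ge0$ by $\delta$. When a word $v$ is under discussion, $a\lesssim b$ means that $a\le b+O((|v|+1)\delta)$, with a constant depending only on the word system. We write $a\approx b$ if $a\lesssim b$ and $b\lesssim a$. Each estimate below uses the chain rule and $O(|v|+1)$ instances of (M1)--(M6), and each instance costs at most $\delta$.

Define a random sequence $V(0),E(1),V(1),E(2),V(2),\ldots$ as follows. The tuple $V(0)$ is distributed as $V^0$. For $t\ge1$ and $e=t\bmod 2$, sample $(E(t),V(t))$ from the conditional distribution of $(E_I^e,V^e)$ given that $V^\eb$ equals $V(t-1)$, conditionally independently of everything sampled before. We write $X_i(t)$, $R_{i,u}(t)$, $F_r(t)$ and $E_i(t)$ for the components.

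The triple $(V(t-1),E(t),V(t))$ is distributed as $(V^\eb,E_I^e,V^e)$. So (M1)--(M6) hold at each time with error at most $\delta$. The distribution of the sequence is unchanged when time is shifted by two. By the Markov property, conditioning on variables from times before $t$ in addition to $V(t-1)$ does not affect the distribution at time $t$. Hence (M5) shows that, for every tuple $\Pi$ of variables from times before $t$, each of
\begin{equation}
\begin{gathered}
\II(X_i(t);X_{I\setminus\{i\}}(t),\Pi),\qquad \II(X_A(t);\Pi),\\
\II(F_r(t);X_A(t),\Pi),\qquad\II(E_i(t);\Pi)
\end{gathered}
\label{eq-fresh}
\end{equation}
is at most $\delta$, where $i\in I$ and $r=(A,B,f)$ is a rule.

For a word $w=w_0\ldots w_\ell$ and a time $s\ge1$, define the \emph{observation}
\[O_i(w,s)=\bigl(R_{i,w_0}(s),\;E_i(s+1),\;R_{i,w_1}(s+1),\;\ldots,\;E_i(s+\ell),\;R_{i,w_\ell}(s+\ell)\bigr).\]
Let
\[\mu_i(w,s)=\HH\bigl(X_i(s)\mid O_i(w,s)\bigr)\qquad\mbox{and}\qquad x_i(v)=\mu_i(\bar v,1)+\mu_i(\bar v,2).\]
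In a model family, the observation reveals all coordinates of $X_i(s)$ except those at which an occurrence of $w$ begins, so $x_i=2m_i$. We show that $x$ has the required properties for every family.

Clearly, $0\le x_i(v)\le h(X_i^0)+h(X_i^1)\le h(P_i)+\delta$. Suppose next that the letter at position $p$ of $\bar v$ belongs to $\Sigma$ and occurs in no word of $\WW_i$. By (M4), we have $\HH(X_i(s+p)\mid O_i(\bar v,s))\le\delta$. Applying (M1) $p$ times gives $\mu_i(\bar v,s)\le(p+1)\delta$, which proves (A2).

\subsection{Proof of Theorem~\ref{thm-force} -- rules}
\label{sub-rules}

We now prove (A1). Fix a rule $r=(A,B,f)$, a word $v$ in the domain of $f$, and a time $s\ge1$. Let $\mathbf X_i$ and $\mathbf F$ be the tuples of the variables $X_i(t)$ and $F_r(t)$, respectively, for $s\le t\le s+|v|+3$. Write
\[O_i=O_i(\hat v,s)\qquad\mbox{and}\qquad O'=O_B\bigl(\overline{f(v)},s+1\bigr).\]
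By (M1),
\begin{equation}
\HH(O_i\mid\mathbf X_i)\lesssim0\qquad\mbox{and}\qquad\HH(\mathbf X_i\mid X_i(s),O_i)\lesssim0.
\label{eq-det}
\end{equation}

The tuple $O_i$ is obtained from $O_i(\bar v,s)$ by adding four variables. Two of them are of the form $E_i(t)$, and by~\eqref{eq-fresh} each has mutual information at most $\delta$ with all earlier variables. By (M3), each of the other two has entropy at most $\delta$ given the preceding entries. Thus $\mu_i(\bar v,s)\le\HH(X_i(s)\mid O_i)+4\delta$. Using~\eqref{eq-det}, we obtain
\[\mu_i(\bar v,s)\lesssim\HH(\mathbf X_i\mid O_i)\approx\HH(\mathbf X_i)-\HH(O_i).\]
Revealing the variables $X_i(t)$ in the order of time and using the first quantity in~\eqref{eq-fresh}, we get
\[\HH(\mathbf X_A)\gtrsim\sum_{i\in A}\sum_t\HH(X_i(t))\ge\sum_{i\in A}\HH(\mathbf X_i).\]
Since $\HH(O_A)\le\sum_{i\in A}\HH(O_i)$, it follows that
\begin{equation}
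\sum_{i\in A}\mu_i(\bar v,s)\lesssim\HH(\mathbf X_A)-\HH(O_A)\le\HH(\mathbf X_A\mid O_A)\lesssim\HH(X_A(s)\mid O_A).
\label{eq-step1}
\end{equation}

In the same way, the second and third quantities in~\eqref{eq-fresh} give
\[\HH(\mathbf X_A,\mathbf F)\gtrsim\sum_t\bigl(\HH(X_A(t))+\HH(F_r(t))\bigr)\ge\HH(\mathbf X_A)+\HH(\mathbf F).\]
Together with~\eqref{eq-det}, this shows that $\II(\mathbf F;\mathbf X_A,O_A)\lesssim0$. Therefore
\begin{equation}
\HH(X_A(s)\mid O_A)\lesssim\HH(X_A(s)\mid O_A,\mathbf F).
\label{eq-step2}
\end{equation}

Let $u_p$ be the window of $v$ at $p$. At most three applications of (M2) for each store give $\HH(R_{A,u_p}(s+p)\mid O_A)\le3|A|\delta$. We combine this with (M6) at time $s+p$. Parts (i) and (iii), for $p\le|f(v)|+2$, account for all entries of $O'$, so
\[\HH(O'\mid O_A,\mathbf F)\lesssim0.\]
Part (ii) for $p=1$, followed by (M1), gives
\[\HH(X_A(s)\mid X_B(s+1),O_A,\mathbf F)\lesssim0.\]
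Consequently,
\begin{equation}
\begin{aligned}
\HH(X_A(s)\mid O_A,\mathbf F)&\lesssim\HH(X_B(s+1)\mid O_A,\mathbf F)\\
&\lesssim\HH(X_B(s+1)\mid O')\le\sum_{i\in B}\mu_i\bigl(\overline{f(v)},s+1\bigr).
\end{aligned}
\label{eq-step3}
\end{equation}
Chain the estimates~\eqref{eq-step1}--\eqref{eq-step3} and add the results for $s=1$ and $s=2$. Since $\mu_i(w,3)=\mu_i(w,1)$, we get $\sum_{i\in A}x_i(v)\lesssim\sum_{i\in B}x_i(f(v))$. This is (A1) when $K_0$ is large enough.

\subsection{Proof of Theorem~\ref{thm-force} -- the chosen word}
\label{sub-word}

It remains to compare $x_i(v_0)$ with $h(P_i\mid Q_i)$. Let $v=v_0$, $w=\bar v_0$ and $t=s+|v_0|+1$, and let $\mathbf E=(E_i(s+1),\ldots,E_i(t))$. All non-empty prefixes of $w$ belong to $\UU$. Applying (M2) along these prefixes, forwards and then backwards, we obtain
\[\HH(R_{i,w}(t)\mid O_i(w,s))\lesssim0\qquad\mbox{and}\qquad\HH(O_i(w,s)\mid R_{i,w}(t),\mathbf E)\lesssim0.\]
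By (M1), the entropy of either of $X_i(s)$ and $X_i(t)$, given the other and $\mathbf E$, is $\lesssim0$. Hence
\[\mu_i(w,s)\approx\HH(X_i(t)\mid R_{i,w}(t),\mathbf E).\]
Given $V(j)$, the variable $E_i(j)$ is independent of everything sampled after time $j$. So the chain rule and (M5) yield
\[\II(\mathbf E;V(t))\le\sum_{j=s+1}^t\II\bigl(E_i(j);V(t),E_i(j+1),\ldots,E_i(t)\bigr)\le\sum_{j=s+1}^t\II(E_i(j);V(j))\lesssim0.\]
It follows that $\mu_i(w,s)\approx h(X_i^e\mid R_{i,w}^e)$, where $e=t\bmod2$. The choices $s=1$ and $s=2$ give both values of $e$. As $\II(V^0;V^1)\le\delta$, we conclude that
\[x_i(v_0)\approx h(X_i^0\mid R_{i,w}^0)+h(X_i^1\mid R_{i,w}^1)\approx h(P_i\mid Q_i).\]
The error is at most $\Delta(h)$ when $K_0$ is large enough, and Theorem~\ref{thm-force} is proved.

\section{From entropy to graphs}
\label{sec-graphs}

We prove Theorem~\ref{thm-graphs} by modifying the form $\Phi$ three times and then replacing each term with a graph. Each new variable will also be defined in the linear families from the assumption of the theorem, which we call the \emph{extremal families}. Let $\theta=\rho/c$.

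\subsection{Proof of Theorem~\ref{thm-graphs} -- normalization}
\label{sub-norm}

The first modification replaces $h(P\mid Q)$ with the total entropy. Consider an extremal family and let $z=h(P\mid Q)$. Since $h(V)\le cz$, its members can be written as linear functions of a uniform vector $\zeta$ of dimension exactly $cz$. There are $z$ linearly independent functionals of $\zeta$ that, together with $\xi_Q$, determine $\xi_P$. Extending them to a basis, we can write $\zeta=(\zeta_1,\ldots,\zeta_c)$ with $\zeta_k\in\FF_2^z$, so that $\xi_Q$ and $\zeta_1$ determine $\xi_P$. Let $\zeta_0=\zeta_1+\cdots+\zeta_c$.

Set $V_1=V\cup\{\zeta_0,\ldots,\zeta_c\}$ and $M_k=\{\zeta_0,\ldots,\zeta_c\}\setminus\{\zeta_1,\zeta_k\}$. The form
\[\Psi(h)=h(P\mid Q\zeta_1)+\Bigl(\sum_{k=1}^ch(\zeta_k)-h(\zeta_1\ldots\zeta_c)\Bigr)+\sum_{k=2}^c\bigl(h(\zeta_1;M_k)+h(\zeta_1\mid M_k\zeta_k)\bigr)\]
is a sum of non-negative terms, and it vanishes on the extremal families. Every entropy function on $V_1$ satisfies $h(\zeta_1)\le h(\zeta_k)+h(\zeta_1;M_k)+h(\zeta_1\mid M_k\zeta_k)$ for $k\ge2$. Summing over $k$, we get
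\[h(P\mid Q)\le h(\zeta_1)+h(P\mid Q\zeta_1)\le h(V_1)/c+\Psi(h).\]
So the form $\Phi_1=\Phi+7\Psi$ satisfies $\Phi_1(h)\ge-\theta h(V_1)$ for all entropy functions. Along the extremal families, $h(V_1)=cz$ and hence $\Phi_1(h)/h(V_1)\to-\theta$.

The second modification prepares the inequality for densities. Write $\Phi_1(h)=\sum_Sc_Sh(S)$. Obtain $V_2$ from $V_1$ by adding an element $a_S$ for each $S$ with $c_S>0$, and two elements $o$ and $o'$. Obtain $\BB$ from $V_2$ by adding an element $b^*$ for each $b\in V_2$. In an extremal family, let $\xi_{a_S}=\xi_S$ and $\xi_o=\xi_{o'}=\zeta$. Let $\xi_{b^*}$ be a linear function of $\zeta$ complementary to $\xi_b$, so that $h(b)+h(b^*)=h(bb^*)=h(\BB)$. Define
\begin{gather*}
\Gamma(h)=\sum_{b\in V_2}\bigl(h(\BB)-h(bb^*)\bigr),\qquad
\TC(h)=\sum_{b\in\BB}h(b)-h(\BB),\\
\Phi_2(h)=\sum_{c_S>0}c_Sh(Sa_S)+\sum_{c_S<0}c_Sh(S)+7\Gamma(h),
\end{gather*}
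and let $\kappa=|V_2|-1$. Every entropy function on $\BB$ satisfies $\Gamma(h)\ge0$,
\[\Phi_2(h)\ge-\theta h(\BB)+7\Gamma(h)\qquad\mbox{and}\qquad\TC(h)\ge\kappa h(\BB)-\Gamma(h).\]
Since $\theta/\kappa\le7$, it follows that
\begin{equation}
\Phi_2(h)\ge-\theta\,h(\BB)\qquad\mbox{and}\qquad\Phi_2(h)\ge-\frac\theta\kappa\TC(h).
\label{eq-two}
\end{equation}
In the extremal families, $\Phi_2(h)=\Phi_1(h)$, $h(\BB)=h(V_1)$ and $\TC(h)=\kappa h(\BB)$.

Finally, let $\Phi_3(h)=\Phi_2(h^\flat)$, where $h^\flat$ is formed on $\BB$. Note that $h^\flat(\BB)\le h(\BB)$ and $\TC(h^\flat)=\TC(h)$. By Theorem~\ref{thm-chan}, both inequalities in~\eqref{eq-two} remain valid with $\Phi_3$ in place of $\Phi_2$. In the extremal families $h^\flat=h$, because each of $\xi_o$ and $\xi_{o'}$ determines all the variables. Along these families, we therefore have
\begin{equation}
\Phi_3(h)/h(\BB)\to-\theta\qquad\mbox{and}\qquad\Phi_3(h)/\TC(h)\to-\theta/\kappa.
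\label{eq-sharp}
\end{equation}
Replacing each extremal family with many independent copies of itself, we may also assume that $h(\BB)\to\infty$.

Write $\Phi_3(h)=\sum_Ac'_Ah(A)$. The coefficients have two properties.
\begin{itemize}
\item[(C1)] For every $b\in\BB$, we have $\sum_{A\ni b}c'_A=0$.
\item[(C2)] If $c'_A>0$, then $A$ has an element $a$ such that $\xi_a$ determines $\xi_A$ in every extremal family.
\end{itemize}
For (C1), evaluate $\Phi_3$ on the function $h$ equal to one on the sets containing $b$ and to zero elsewhere; it has $h^\flat=0$. For (C2), observe that $A$ is of the form $Sa_S$, $\BB$ or $\BB\setminus\{b\}$.

Set $N=2\sum_{c'_A<0}|c'_A|$, which is positive by~\eqref{eq-sharp}. Both $|\BB|$ and $\|\Phi_2\|$ are $O(|V|+\|\Phi\|+c)$, and $\|\Phi_3\|\le(2|\BB|+1)\|\Phi_2\|$. This gives the claimed bound on $N$ and $\kappa$.

\subsection{Proof of Theorem~\ref{thm-graphs} -- the inequalities}
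\label{sub-ineq}

Take disjoint graphs $J_b$, $b\in\BB$, from Lemma~\ref{lm-incomparable} with $k=|\BB|$. The graph $H$ consists of these graphs, a clique on the vertex set $\BB$, and all edges between $b$ and $J_b$ for each $b\in\BB$. For $A\subseteq\BB$, let $H_A$ be the subgraph induced by $A$ and the graphs $J_b$, $b\in A$. Let $H^A$ consist of two copies of $H$ glued along $H_A$.

The graph $G$ is the disjoint union of $c'_A$ copies of $H_A$ for each $A$ with $c'_A>0$, and $|c'_A|$ copies of $H^A$ for each $A$ with $c'_A<0$. It has a natural homomorphism to $H$. By (C1), every vertex of $H$ has exactly $N$ preimages, so $|G|=N|H|$.

Let $T$ be a graph with $\hom(H,T)>0$. Choose a homomorphism from $H$ to $T$ uniformly at random, let $\xi_b$ be its restriction to $b$ and $J_b$, and let $h$ be the entropy function of this family. Then $h(\BB)=\log\hom(H,T)$. The tuple $\xi_A$ is a random homomorphism from $H_A$ to $T$. Two copies of $\xi_\BB$ that share $\xi_A$ and are conditionally independent given it form a random homomorphism from $H^A$ to $T$. Hence
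\[\log\hom(H_A,T)\ge h(A)\qquad\mbox{and}\qquad\log\hom(H^A,T)\ge2h(\BB)-h(A).\]
Summing over the components of $G$ gives
\begin{equation}
\log\hom(G,T)\ge\Phi_3(h)+N\log\hom(H,T).
\label{eq-count}
\end{equation}
By~\eqref{eq-two} for $\Phi_3$, we get $\HDE(G,H)\ge N-\theta$.

Since $|G|=N|H|$, inequality~\eqref{eq-count} also holds with $t$ in place of $\hom$. Moreover,
\[\TC(h)\le|H|\log|T|-h(\BB)=-\log t(H,T).\]
So $\log t(G,T)\ge(N+\theta/\kappa)\log t(H,T)$, and $C(G,H)\le N+\theta/\kappa$.

\subsection{Proof of Theorem~\ref{thm-graphs} -- sharpness}
\label{sub-sharp}

We claim that every homomorphism from $H_A$ to $H$ fixes each $b\in A$ and maps $J_b$ into itself. The graph $J_b$ is mapped into the neighborhood of the image of $b$. The neighborhood of a vertex of $J_{b'}$ induces a star, because $J_{b'}$ is triangle-free. The neighborhood of $b'\in\BB$ induces the disjoint union of $J_{b'}$ and a clique of order $|\BB|-1$. Since $J_b$ is connected and has chromatic number larger than $|\BB|$, the vertex $b$ is mapped to some $b'\in\BB$ and $J_b$ is mapped into $J_{b'}$. Thus $b'=b$, as claimed.

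Fix an extremal family with entropy function $h$. Construct $T$ from $H$ by replacing each $b\in\BB$ with an independent set formed by the values of $\xi_b$, all of them joined to all of $J_b$. For $b\ne b'$, join a value of $\xi_b$ to a value of $\xi_{b'}$ if they occur together with positive probability.

The graph $T$ projects homomorphically to $H$. By the claim, a homomorphism from $H_A$ to $T$ consists of an endomorphism of $J_b$ and a value of $\xi_b$ for each $b\in A$, such that the values are pairwise adjacent. If some $\xi_a$ with $a\in A$ determines $\xi_A$, then these tuples of values are exactly the $2^{h(A)}$ values of $\xi_A$. This applies to $A=\BB$ and, by (C2), whenever $c'_A>0$. It follows that, for every $A$, a homomorphism from $H^A$ to $T$ consists of endomorphisms of the graphs $J_b$ and two values of $\xi_\BB$ that agree on $A$. By linearity, there are $2^{2h(\BB)-h(A)}$ such pairs of values. Therefore
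\[\log\hom(H,T)=h(\BB)+O(1),\qquad\log\hom(G,T)=\Phi_3(h)+Nh(\BB)+O(1),\]
where the error terms do not depend on the family. By~\eqref{eq-sharp}, we have $\HDE(G,H)\le N-\theta$.

For densities, let $T'$ be the blow-up of $T$ in which each vertex of each $J_b$ has $2^{h(\BB)}$ copies and each value of $\xi_b$ has $2^{h(\BB)-h(b)}$ copies. The copies of a vertex of $J_b$ form a fraction $1/|H|$ of the vertices of $T'$, and the copies of a value of $\xi_b$ form a fraction $2^{-h(b)}/|H|$. A homomorphism to $T$ sends exactly one vertex of $H$, or exactly $N$ vertices of $G$, to values of $\xi_b$. Hence
\[\log t(H,T')=-\TC(h)+O(1),\qquad\log t(G,T')=\Phi_3(h)-N\TC(h)+O(1).\]
By~\eqref{eq-sharp}, we have $C(G,H)\ge N+\theta/\kappa$, and Theorem~\ref{thm-graphs} is proved.

\section{Concluding remarks}
\label{sec-concl}

The graphs that we construct are disconnected, but this is not the source of irrationality. If $\alpha\ge1$, then $G_2$ and $H_2$ in Theorem~\ref{thm-main} can be replaced with the connected graphs $G_2^+$ and $H_2^+$ obtained by adding a vertex adjacent to all others. To see this, note first that $|G_2|\le\alpha|H_2|$, as follows by adding many isolated vertices to a target graph. For a uniformly random vertex $v$ of a graph $T$, let $T_v$ be the subgraph induced by its neighborhood and let $d_v=|T_v|/|T|$. By Jensen's inequality,
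\[t(G_2^+,T)=\mathbb E\bigl[d_v^{|G_2|}t(G_2,T_v)\bigr]\ge\mathbb E\bigl[\bigl(d_v^{|H_2|}t(H_2,T_v)\bigr)^\alpha\bigr]\ge t(H_2^+,T)^\alpha.\]
For sharpness, join the graph $T'$ from Subsection~\ref{sub-sharp} completely to an independent set of $|T'|$ new vertices. Both $G_2$ and $H_2$ contain the graph $H$ from Subsection~\ref{sub-ineq}. By the claim in Subsection~\ref{sub-sharp}, $H$ has no homomorphism to the closed neighborhood of one of its vertices. So the added vertex of $G_2^+$ or $H_2^+$ must be mapped to a new vertex, and both densities change only by constant factors.

Theorem~\ref{thm-main} does not determine the set of all domination exponents. Some computability restriction is necessary: by enumerating the graphs $T$, one can approximate $C(G,H)$ from below and $\HDE(G,H)$ from above. Our bound on the running time comes from the requirement that the computations of all digits fit together in a bounded volume and that their errors be summable. We do not know whether every positive computable real is a domination exponent.

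The graphs in our construction are very large, and it would be interesting to know how small $H$ can be. The most natural case is $H=K_2$. Sidorenko's conjecture predicted that $C(G,K_2)$ is the number of edges of $G$ for every bipartite graph $G$, and a counterexample has recently been announced~\cite{OpenAI}. Our method does not show whether $C(G,K_2)$ can be irrational.

\end{document}
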